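\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mn}{\mathfrak{M}_n}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\that}{\widehat{t}}
\newcommand{\rbar}{\bar{\rho}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\PAST}{\texttt{PAST}}
\newcommand{\CAST}{\texttt{CAST}}

\title{\bf Near-Optimal Prediction by\\ Certificate-Aided Surrogate Training}
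\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider regression when few samples carry a response, while every
sample carries helper covariates that are unavailable at prediction
time. Xia and Wainwright bounded the error of training on
pseudo-responses (\PAST) by an oracle term plus the error of the
pseudo-responses. We give a procedure that retains this guarantee up to
constants and also satisfies a bound that is nearly optimal for each
covariate distribution separately. In the new bound, the pseudo-response
error is replaced by $\sqrt{\log n}$ times the minimax risk of a
statistician who has the same $n$ labels and knows the covariate
distribution exactly, plus a complexity term evaluated at the total
sample size. The predictor class is an arbitrary bounded class, and the
regression on both covariates may range over any bounded symmetric
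convex class. In a simple ensemble, our error is $O(\sqrt{\log n/n})$,
whereas \PAST\ has constant error for every first stage. The result
extends to generalized linear losses. The procedure is
information-theoretic, and we do not claim that it is computationally
efficient.
\end{abstract}

\section{Introduction}

Responses are often the most expensive part of a dataset. A diagnosis
needs a physician, and a long-term outcome needs years of follow-up.
Cheaper variables that are related to the response, such as
machine-generated labels or interim outcomes, can frequently be recorded
for the whole training set. Xia and Wainwright~\cite{XW24} call these
\emph{helper covariates}. In their model one observes $N$ pairs $(X,W)$
of standard and helper covariates, of which only $n$ come with a
response $Y$. The goal is to estimate $f^*(x)=\E[Y\mid X=x]$ within a
class $\cF$.

Their method, \PAST, fits an estimate $\gtil$ of
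$g^*(x,w)=\E[Y\mid X=x,W=w]$ on the labeled data, fills in the missing
responses with it, and regresses on $X$. For bounded classes and noise,
their Theorem~1 shows that, up to a higher-order term,
\begin{equation}\label{eq:xw}
\|\fhat_{\PAST}-f^*\|_2\;\lesssim\; r_N+\|\widetilde f-f^*\|,
\qquad \widetilde f(x):=\E[\gtil(X,W)\mid X=x].
\end{equation}
Here $r_N$ is the critical radius that governs least squares with $N$
labels. The second term, the \emph{pseudo-response defect}, is measured
on the unlabeled sample. It is the price paid for the missing labels,
and~\eqref{eq:xw} does not say how small this price can be made.

We address that question with a procedure called certificate-aided
surrogate training (\CAST). Suppose that $g^*$ lies in a symmetric
convex class $\cG$, which may be the class of all functions bounded by
one. For constant noise level, and omitting confidence terms,
Theorem~\ref{thm:main} gives
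\begin{equation}\label{eq:head}
\|\fhat-f^*\|_2\;\lesssim\; r_N+\min\Big\{\|\widetilde f-f^*\|,\quad
\varepsilon_n,\quad q_N+\sqrt{\log n}\;\Mn\Big\}.
\end{equation}
The first entry recovers~\eqref{eq:xw}. The second is the entropy rate
for regression over $\cF$ with $n$ labels, and it protects against
harmful helpers. The third entry is our main contribution. In it, $q_N$
is an entropy rate for $\cG$ at the \emph{total} sample size, and $\Mn$
is the minimax error when the law of $(X,W)$ is \emph{known}. No method
has worst-case error below $\Mn$, however many unlabeled samples it
receives. Thus, once the terms in $N$ are small, \CAST\ is optimal to
within $\sqrt{\log n}$ at the actual covariate distribution.

\subsection{Why can the pseudo-response defect be avoided?}

Only the part of $g^*$ that survives averaging over $W$ affects $f^*$.
This part can be far easier to estimate than either $g^*$ or a generic
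member of $\cF$. Which part it is depends on the law of $(X,W)$, and a
first stage that sees only the labeled sample may be unable to find out.
\CAST\ therefore starts with the covariates. It uses all $N$ of them to
decide which linear measurements of $g^*$ are needed, and only then
spends the labels on those measurements. Proposition~\ref{prop:sep} shows
that this change of order can turn constant error into a nearly
parametric rate.

\subsection{Related work}

The closest result after~\cite{XW24} is that of Su, Zhou and
Huang~\cite{SZH26}. For a scalar helper and H\"older classes, they
determine the minimax rate up to logarithmic factors, using a weighted
form of \PAST\ tuned by validation. Their risk is a worst case over
covariate distributions. Our theorem recovers that rate up to a
logarithmic factor, applies to general classes, and is nearly optimal
for each covariate distribution, which can be polynomially faster.
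Zhou~\cite{Zho26} obtains minimax rates for a black-box predictor that
remains available at prediction time. Both papers use hold-out selection
to take the better of two estimators, so we do not regard the minimum of
the first two entries in~\eqref{eq:head} as a new idea. Other ways to
reduce first-stage bias include coupled training~\cite{Shi26}, fitting
the teacher to the student's residuals~\cite{YW26}, and doubly robust or
prediction-powered corrections~\cite{RRZ94,FS23,ABFJZ23}. The benchmark
$\Mn$ is a lower bound for all such methods in our model. Competing with
a learner who knows the covariate distribution has been studied in
classification, where it is impossible in general~\cite{DSS13,DP26}.

With a known covariate distribution, our task is to estimate a linear
image of a signal in a convex set. Donoho~\cite{Don94} treated scalar
images through a modulus of continuity. The identity map is governed by
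metric entropy~\cite{Bir83,YB99,Ney23}. For general known maps, Juditsky
and Nemirovski~\cite{JN20} introduced polyhedral estimates, which choose
linear measurements in advance and then find a signal consistent with
them. They proved near-optimality for signal sets called spectratopes.
Our procedure follows their scheme, but our analysis covers all symmetric
convex classes and an unknown map.

We also use the method of mixtures~\cite{Rob70}, Catoni's influence
function~\cite{Cat12}, and the control of conditional means by mutual
information~\cite{RZ16}. Obtaining a hard prior from the failure of an
estimator by minimax duality is in the spirit of~\cite{PW19}. To our
knowledge, the new step is Lemma~\ref{lem:iter}, which converts a
sub-Gaussian prior into a minimax lower bound by repeatedly taking
posterior means.

\paragraph{Notation:} We write $Z=(X,W)$, with law $P$ and empirical law
$P_N$. The inner product and norm of $L^2(P)$ are $\ip{\cdot}{\cdot}$ and
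$\|\cdot\|_2$. Those of $L^2(P_N)$ are $\ip{\cdot}{\cdot}_N$ and
$\|\cdot\|_N$; we apply them also to vectors in $\R^N$, identifying a
function with its values on the sample. The letter $C$ denotes a
universal constant that may change between lines. As usual, suprema and
selections are assumed measurable.

\paragraph{Organization:} Section~\ref{sec:main} presents the procedure,
its guarantees, and some examples. Section~\ref{sec:disc} discusses what
remains open. The proofs are in the appendices.

\section{Surrogate-aided prediction via the \CAST\ method}\label{sec:main}

Section~\ref{sec:setup} states the assumptions and
Section~\ref{sec:method} the procedure. The main theorem appears in
Section~\ref{sec:sq}. We illustrate it in Section~\ref{sec:ens} and
extend it to other losses in Section~\ref{sec:glm}.

\subsection{Prediction with helper covariates}\label{sec:setup}

Let $(Z_i,Y_i)_{i=1}^N$ be i.i.d. We observe every $Z_i$, and we observe
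$Y_i$ for $i$ in a set $I$ of size $n$. We list the samples in random
order, so that $I$ is a uniformly random subset, independent of the
pairs $(Z_i,Y_i)$. This is the sampling model of~\cite{XW24}. Define
\[
Tg(x):=\E[g(Z)\mid X=x].
\]
Then $f^*=Tg^*$. The operator $T$ is an orthogonal projection in
$L^2(P)$, and it is unknown because $P$ is. The procedure is given
classes $\cF,\cG$, numbers $a\ge0$ and $s>0$, and a fixed function
$g_0$, subject to the following conditions.
\begin{enumerate}
\item[(A1)] The members of $\cF$ are $[-1,1]$-valued functions of $x$,
and some $f^\circ\in\cF$ has $\|f^\circ-f^*\|_\infty\le a$.
\item[(A2)] The members of $\cG$ are $[-1,1]$-valued functions of $z$.
The class is convex, satisfies $\cG=-\cG$, and contains $g^*$.
\item[(A3)] $\E[(Y-g_0(Z))^2\mid Z=z]\le s^2$ for every $z$. In
particular, $\|g^*-g_0\|_\infty\le s$.
\end{enumerate}
The setting of~\cite[Theorem~1]{XW24} has $f^*\in\cF$, $|g^*|\le1$ and
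$|Y-g^*(Z)|\le\sigma$. It is the special case $a=0$, $g_0=0$,
$s^2=1+\sigma^2$, with $\cG$ the class of all $[-1,1]$-valued functions.
Further knowledge about the helper can be expressed by a smaller $\cG$
or a better $g_0$.

Let $\cH:=\{\lambda(f-f'):f,f'\in\cF,\ \lambda\in[0,1]\}$. With
independent random signs $\epsilon_i$, define
\[
\cR_N(t):=\E\sup_{h\in\cH,\,\|h\|_2\le t}\Big|\frac1N\sum_{i=1}^N
\epsilon_ih(X_i)\Big|,\qquad
r_N:=\inf\{t>0:\cR_N(t)\le t^2/16\}.
\]
The observable versions $\widehat\cR_N$ and $\widehat r_N$ use the norm
$\|\cdot\|_N$ and average over the signs only. Since $\cH$ is
star-shaped, $\cR_N(t)/t$ and $\widehat\cR_N(t)/t$ are non-increasing.
For an error probability $\delta\in(0,1)$, put
\[
\Lambda:=\log(8/\delta),\qquad \tau:=\sqrt{\Lambda/N},\qquad
\eta:=\widehat r_N+5\tau+a .
\]

\subsection{The \CAST\ method}\label{sec:method}

The procedure has three ingredients. The first two are computed from
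$Z_1,\dots,Z_N$ alone, without looking at $I$ or at the responses.

\paragraph{Plausible pairs:} The residual $g^*-f^*$ is orthogonal to all
functions of $X$. Accordingly, we call $(f,g)\in\cF\times\cG$
\emph{plausible} if $\|g-g_0\|_\infty\le s$ and
\begin{equation}\label{eq:plaus}
|\ip{g-f}{h}_N|\le2\eta^2\qquad\text{for all $h\in\cH$ with
$\|h\|_N\le\eta$.}
\end{equation}
Let $\Delta$ be the set of half-differences
$(h,u)=\frac12(f-f',\,g-g')$ of plausible pairs, and let
$\Delta_t:=\{(h,u)\in\Delta:\|h\|_N\ge t\}$. To reach accuracy of order
$t$, the labels must resolve the ambiguities in $\Delta_t$.

\paragraph{Certificates:} For a measurement vector $\varphi\in\R^N$, let
\[
K(\varphi,u):=\cosh\big(n\ip{\varphi}{u}_N\big)\,
e^{-ns^2\|\varphi\|_N^2/2}.
\]
A \emph{$t$-certificate} is a finitely supported probability measure
$\nu$ on $\R^N$ such that
\begin{equation}\label{eq:cert}
\int K(\varphi,u)\,d\nu(\varphi)>e^{\Lambda}\qquad\text{for all
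$(h,u)\in\Delta_t$.}
\end{equation}
One exists for every $t>1$, since $\Delta_t$ is then empty.

\paragraph{Testing against the labels:} Let
$\psi(x):=\operatorname{sign}(x)\log(1+|x|+x^2/2)$. Given $\nu$, we
measure the evidence against a candidate $g$ by
\begin{align*}
\cE(g)&:=\int\cosh\big(S_\varphi(g)\big)\,
e^{-ns^2\|\varphi\|_N^2/2}\,d\nu(\varphi),\quad\text{where}\\
S_\varphi(g)&:=\sum_{i\in I}\psi\big(\varphi_i\,(Y_i-g_0(Z_i))\big)
-n\ip{\varphi}{g-g_0}_N .
\end{align*}

\begin{algorithm}[h]
\caption{Certificate-aided surrogate training (\CAST)}\label{alg}
\begin{algorithmic}[1]
\STATE \texttt{Inputs:} the data; $\cF,\cG,a,g_0,s,\delta$; and any
initial estimate $\fhat_0\in\cF$, such as the output of \PAST. The
initial estimate may depend on all of the data.
\STATE Find the smallest $\that\in\{\eta,2\eta,4\eta,\dots\}$ for which
a $\that$-certificate exists, and choose one, $\nu$.
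\STATE Form the set
$\cC:=\{f:\text{$(f,g)$ is plausible for some $g$ with
$\cE(g)\le e^\Lambda$}\}$.
\STATE Return $\fhat\in\cC$ minimizing $\|f-\fhat_0\|_N$ to within
$\tau$. If $\cC$ is empty, return $\fhat_0$.
\end{algorithmic}
\end{algorithm}

\subsection{Guarantees for square loss}\label{sec:sq}

The guarantee involves the following quantities, none of which the
procedure needs to know.

\paragraph{Oracle accuracy:} Let $\rho:=r_N+a+\tau$. Define $r_N^\circ$
in the same way as $r_N$, but for the smaller class
$\cH^\circ:=\{\lambda(f-f^\circ):f\in\cF,\ \lambda\in[0,1]\}$, and let
$\rho^\circ:=r^\circ_N+a+\tau$. When $\cF$ is star-shaped about
$f^\circ=f^*$, the radius $r_N^\circ$ is exactly the one used
in~\cite{XW24}.

\paragraph{Entropy rates:} Let $M(t)$ be the largest size of a
$(t/2)$-separated subset of $\{h\in\cH:\|h\|_2\le t\}$ in $L^2(P)$. Let
$M_{[\,]}(t)$ be the smallest number of brackets $\{g:l\le g\le l'\}$
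with $\|l'-l\|_2\le t$ that cover $\cG$. With $\sup\emptyset=0$, set
\[
\varepsilon_n:=\sup\{t>0:\log M(t)\ge nt^2/s^2\},\qquad
q_N:=\inf\{t>0:\log M_{[\,]}(t)\le Nt^2\}.
\]

\paragraph{The known-distribution benchmark:} For $\sigma>0$, let
$\mathcal Q_\sigma$ consist of all laws of $(Z,Y)$ such that $Z\sim P$,
the regression function $g_Q:=\E_Q[Y\mid Z]$ belongs to $\cG$, and
$|Y-g_Q(Z)|\le\sigma$. Define
\begin{equation}\label{eq:bench}
\Mn(\sigma)^2:=\inf_{\check f}\ \sup_{Q\in\mathcal Q_\sigma}\
\E_Q\|\check f-Tg_Q\|_2^2 .
\end{equation}
The infimum is over all estimators based on $n$ labeled samples. They
may be randomized, need not take values in $\cF$, and may be tailored to
$P$.

\begin{theorem}\label{thm:main}
Under (A1)--(A3), with probability at least $1-\delta$, the output of
\CAST\ satisfies all of the following bounds, the last for every
$\sigma\in(0,s]$:
\begin{subequations}
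\begin{align}
\|\fhat-f^*\|_2&\le C\rho^\circ+3\,\|\fhat_0-f^*\|_2,\label{eq:a}\\
\|\fhat-f^*\|_2&\le C\Big\{\rho+\varepsilon_n+s\sqrt{\Lambda/n}\Big\},
\label{eq:b}\\
\|\fhat-f^*\|_2&\le C\Big\{
\underbrace{\rho+q_N}_{\text{full-sample terms}}+
\underbrace{\tfrac{s}{\sigma}\sqrt{\Lambda+\log n}\;\Mn(\sigma)}_{
\text{cost of having $n$ labels}}\Big\}.\label{eq:c}
\end{align}
\end{subequations}
\end{theorem}
\noindent The proof is given in Appendix~\ref{app:main}.

\medskip
With $\fhat_0=\fhat_{\PAST}$, the bound~\eqref{eq:a} shows that \CAST\
inherits~\eqref{eq:xw}, up to constants, for every first stage. No labels
are held out for this purpose.

For $s\asymp1$, the quantity $\varepsilon_n$ in~\eqref{eq:b} is the
classical local entropy rate for $n$ labeled pairs. It improves when $s$
is small. For example, suppose that $W$ is a binary label that disagrees
with $Y\in\{0,1\}$ with probability at most $p$ given $Z$. We may take
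$g_0(x,w)=w$ and $s=\sqrt p$. If $\cF$ lies in a $d$-dimensional space,
then $M(t)\le5^d$, and so $\varepsilon_n\le C\sqrt{pd/n}$.

\paragraph{In what sense is the bound optimal?} A statistician who knows
$P$ can compute $\widetilde f=T\gtil$. Hence $\Mn$ is at most the
worst-case root-mean-square defect of \emph{any} first stage. Such a
statistician can also simulate unlabeled samples, so $\Mn$ is at most the
worst-case error of \emph{any} procedure, for every $N$. Combining this
observation with~\eqref{eq:c}, and using $\|\fhat-f^*\|_2\le2$ on the
exceptional event, gives the following.

\begin{corollary}\label{cor}
Let $N\ge2$, and run \CAST\ with $a=0$, $g_0=0$, $s^2=1+\sigma^2$ and
$\delta=1/N$. For every covariate distribution $P$ such that
$T\cG\subseteq\cF$,
\[
\Mn(\sigma)\le\sup_{Q\in\mathcal Q_\sigma}
\big(\E_Q\|\fhat-Tg_Q\|_2^2\big)^{1/2}
\le C\Big\{r_N+q_N+\sqrt{\tfrac{\log N}{N}}
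+\big(1+\tfrac1\sigma\big)\sqrt{\log N}\;\Mn(\sigma)\Big\}.
\]
The left inequality holds for every other procedure as well.
\end{corollary}

The regime that motivates helper covariates is the one where $\cG$ is no
more complex than $\cF$, so that $q_N\lesssim r_N$. There, for constant
$\sigma$, the error is at most the oracle accuracy plus the unavoidable
term $\Mn$, up to the logarithmic factor.

\subsection{Intuition from some simple ensembles}\label{sec:ens}

In the first two examples, we treat $s$, $\sigma$, $\delta$ and the
parameters of the classes as constants. The calculations are in
Appendix~\ref{app:ens}.

\subsubsection{What happens for the least favorable covariates?}

Suppose that $f^*$ lies in an $\alpha$-H\"older ball on $[0,1]^d$, and
that $\cG$ is a $\beta$-H\"older ball on $[0,1]^{d+d'}$. Take $\cF$ to be
a suitable finite net of the first ball. For all $\alpha,\beta>0$ and
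every $P$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:holder}
\|\fhat-f^*\|_2\lesssim N^{-\frac{\alpha}{2\alpha+d}}+
\min\Big\{n^{-\frac{\alpha}{2\alpha+d}},\
\sqrt{\log n}\;n^{-\frac{\beta}{2\beta+d+d'}}\Big\}.
\end{equation}
For $d'=1$, this is the minimax rate of~\cite{SZH26}, up to the
logarithm. In the worst case, then, the labels must pay for the easier
of two nonparametric regressions.

\subsubsection{When is the cost in labels parametric?}

Suppose instead that the members of $\cG$ depend on $w$ alone. Suppose
also that $P$ has a density $p$ with respect to $P_X\otimes P_W$, and let
$1+\chi^2:=\int p^2\,d(P_X\otimes P_W)$. This measure of dependence plays
a similar role in multi-view learning~\cite{TKH21}. However large $\cG$
is, we have
\begin{equation}\label{eq:chi}
\Mn(\sigma)^2\le(1+\sigma^2)(1+\chi^2)/n .
\end{equation}
If $\cG$ is a $\beta$-H\"older ball on $[0,1]^{d'}$ and $f^*$ is as
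before, then~\eqref{eq:c} becomes
\[
\|\fhat-f^*\|_2\lesssim N^{-\frac{\alpha}{2\alpha+d}}
+N^{-\frac{\beta}{2\beta+d'}}+\sqrt{\frac{(1+\chi^2)\log n}{n}} .
\]
Both nonparametric rates are now evaluated at $N$. The procedure is told
neither $p$ nor $\chi^2$, and no smoothness of $p$ is assumed.

\subsubsection{Could a better first stage do the same?}

The next ensemble shows that it could not. Let $D=8n$, $D'\ge D$ and
$N\ge33n^2$. The covariates take values
$x=(j,\xi)\in[D]\times\{\pm1\}$ and $w=(k,\zeta)\in[D']\times\{\pm1\}$.
Unknown sign vectors $A\in\{\pm1\}^D$ and $B\in\{\pm1\}^{D'}$ define
functions $A(x):=\xi A_j$ and $B(w):=\zeta B_k$. Let $(X,W)$ be uniform
on $\{(x,w):A(x)=B(w)\}$, and let $Y=B(W)$. Then $f^*=A$. We take $\cF$
and $\cG$ to be all $[-1,1]$-valued functions of $x$ and of $w$,
respectively, with $a=0$, $g_0=0$ and $s=1$.

Call a $[-1,1]$-valued estimator \emph{two-stage} if there is a
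$[-1,1]$-valued $\gtil$, computed from the labeled data, with the
following property. At each $x$ that occurs only among the unlabeled
samples, the estimator returns the average of $\gtil(x,W_i)$ over the
samples with $X_i=x$. Least squares over this $\cF$ separates across the
values of $x$. Hence the definition covers \PAST\ with any first stage,
along with its weighted and doubly robust versions over $\cF$. It also
covers every estimator in $\cF$ that uses only labeled data.

\begin{proposition}\label{prop:sep}
In this ensemble, $r_N+\Mn(1)\le C/\sqrt n$. Moreover:
\begin{enumerate}
\item[(a)] If $D'=D$, then for every $(A,B)$, \CAST\ has error at most
$C\sqrt{\log(2n/\delta)/n}$ with probability at least $1-\delta$.
\item[(b)] If $D'=D$, then every two-stage estimator has expected error
at least $1/2$ for some $(A,B)$.
\item[(c)] If $D'\ge4N^2$, then every estimator has expected error at
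least $1/2$ for some $(A,B)$.
\end{enumerate}
\end{proposition}

Part (c) shows that the term $q_N$ cannot be deleted from~\eqref{eq:c},
for \CAST\ or for any other procedure.

\subsection{Guarantees for generalized linear losses}\label{sec:glm}

Now consider a loss $\cL(v,y)=-vy+\Phi(v)$, such as the logistic loss.
Write $\cL_{f,g}(z):=\cL(f(x),g(z))$. We drop the approximation
requirement in (A1), set $a=0$, and let $f^\circ$ minimize
$\E\,\cL(f(X),Y)$ over $\cF$. Thus the model may be misspecified. As
in~\cite[Theorem~2(b)]{XW24}, we assume that $\cL$ is $L$-Lipschitz in
$v$ on $[-1,1]^2$, where $L\ge1$, and that
\begin{equation}\label{eq:growth}
P(\cL_{f,g^*}-\cL_{f^\circ,g^*})\ge\tfrac\gamma2\|f-f^\circ\|_2^2
\qquad\text{for all $f\in\cF$.}
\end{equation}
We make two changes to the procedure. The tolerance $\eta$ is now a
fixed input, and~\eqref{eq:plaus} is replaced by
\begin{equation}\label{eq:plaus2}
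P_N(\cL_{f',g}-\cL_{f,g})\ge\tfrac\gamma8\|f'-f\|_N^2-\gamma\eta^2
\qquad\text{for all $f'\in\cF$.}
\end{equation}

\begin{theorem}\label{thm:glm}
Assume these conditions together with (A2) and (A3). There is a
universal $C_0\ge1$ such that if $\eta\ge C_0(1+L/\gamma)\rho$, then with
probability at least $1-\delta$, we have both
$\|\fhat-f^\circ\|_2\le C\rho^\circ+3\|\fhat_0-f^\circ\|_2$ and, for
every $\sigma\in(0,s]$,
\[
\|\fhat-f^\circ\|_2\le C\Big\{\eta+\big(1+\tfrac1\gamma\big)q_N
+\tfrac{s}{\gamma\sigma}\sqrt{\Lambda+\log n}\;\Mn(\sigma)\Big\}.
\]
\end{theorem}
\noindent The proof is given in Appendix~\ref{app:glm}. The corresponding
bound in~\cite{XW24} has the overhead $\frac2\gamma\|T\gtil-Tg^*\|_2$.
The first inequality retains that bound, and the second replaces the
overhead by the benchmark.

\section{Discussion}\label{sec:disc}

We have shown that the cost of missing labels is governed by the minimax
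risk with a known covariate distribution. A single procedure attains this
benchmark for every covariate distribution, up to a factor
$\sqrt{\log n}$ and terms in the total sample size. Training on
pseudo-responses can miss the benchmark by a polynomial factor,
whichever first stage is used.

Several limitations remain. A certificate may have exponentially many
atoms, and we have no efficient way to find one for general classes. We
do not know whether the factor $\sqrt{\log n}$ is necessary. We have
shown that $q_N$ cannot be deleted, but not that it is the smallest
possible remainder. Because of the factor $s/\sigma$, near-optimality at
very low noise requires a function $g_0$ within $O(\sigma)$ of $g^*$.
Finally, the procedure must be given a valid pair $(\cG,s)$, and the
responses must be missing completely at random.

\begin{thebibliography}{ABFJZ23}\small
\bibitem[ABFJZ23]{ABFJZ23} A.~Angelopoulos, S.~Bates, C.~Fannjiang,
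M.~Jordan and T.~Zrnic. Prediction-powered inference. \emph{Science} 382,
2023.
\bibitem[BBM05]{BBM05} P.~Bartlett, O.~Bousquet and S.~Mendelson. Local
Rademacher complexities. \emph{Ann. Statist.} 33, 2005.
\bibitem[Bir83]{Bir83} L.~Birg\'e. Approximation dans les espaces
m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw.
Gebiete} 65, 1983.
\bibitem[Bou02]{Bou02} O.~Bousquet. A Bennett concentration inequality
and its application to suprema of empirical processes. \emph{C. R. Math.
Acad. Sci. Paris} 334, 2002.
\bibitem[Cat12]{Cat12} O.~Catoni. Challenging the empirical mean and
empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 48, 2012.
\bibitem[DSS13]{DSS13} M.~Darnst\"adt, H.~U.~Simon and B.~Sz\"or\'enyi.
Unlabeled data does provably help. \emph{STACS}, 2013.
\bibitem[Don94]{Don94} D.~Donoho. Statistical estimation and optimal
recovery. \emph{Ann. Statist.} 22, 1994.
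\bibitem[DP26]{DP26} S.~Dughmi and A.~F.~Pour. Relatively smart: a new
approach for instance-optimal learning. arXiv:2603.01346, 2026.
\bibitem[FS23]{FS23} D.~Foster and V.~Syrgkanis. Orthogonal statistical
learning. \emph{Ann. Statist.} 51, 2023.
\bibitem[JN20]{JN20} A.~Juditsky and A.~Nemirovski. On polyhedral
estimation of signals via indirect observations. \emph{Electron. J.
Statist.} 14, 2020.
\bibitem[Ney23]{Ney23} M.~Neykov. On the minimax rate of the Gaussian
sequence model under bounded convex constraints. \emph{IEEE Trans.
Inform. Theory} 69, 2023.
\bibitem[PW19]{PW19} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method
for functional estimation, with applications to estimating the unseens.
arXiv:1902.05616, 2019.
\bibitem[Rob70]{Rob70} H.~Robbins. Statistical methods related to the law
of the iterated logarithm. \emph{Ann. Math. Statist.} 41, 1970.
\bibitem[RRZ94]{RRZ94} J.~Robins, A.~Rotnitzky and L.~P.~Zhao. Estimation
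of regression coefficients when some regressors are not always observed.
\emph{J. Amer. Statist. Assoc.} 89, 1994.
\bibitem[RZ16]{RZ16} D.~Russo and J.~Zou. Controlling bias in adaptive
data analysis using information theory. \emph{AISTATS}, 2016.
\bibitem[Shi+26]{Shi26} Shi et al. Coupled training with privileged
information and unlabeled data. 2026. Cited as described
in~\cite{SZH26}.
\bibitem[SZH26]{SZH26} J.~Su, Y.~Zhou and J.~Huang. Prediction-powered
regression via calibration: beyond the supervised minimax benchmark.
arXiv:2611.30976, 2026.
\bibitem[TKH21]{TKH21} C.~Tosh, A.~Krishnamurthy and D.~Hsu. Contrastive
learning, multi-view redundancy, and linear models. \emph{ALT}, 2021.
\bibitem[Wai19]{Wai19} M.~J.~Wainwright. \emph{High-Dimensional
Statistics}. Cambridge University Press, 2019.
\bibitem[XW24]{XW24} E.~Xia and M.~J.~Wainwright. Prediction aided by
surrogate training. arXiv:2412.09364, 2024.
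\bibitem[YW26]{YW26} K.~Yamamoto and M.~J.~Wainwright.
Residual-as-teacher: mitigating bias propagation in student--teacher
estimation. arXiv:2603.25466, 2026.
\bibitem[YB99]{YB99} Y.~Yang and A.~Barron. Information-theoretic
determination of minimax rates of convergence. \emph{Ann. Statist.} 27,
1999.
\bibitem[Zho26]{Zho26} Y.~Zhou. Black-box assisted regression: phase
transitions and minimax optimality. arXiv:2606.25743, 2026.
\end{thebibliography}

\appendix

\section{Calculations for simple ensembles}\label{app:ens}

\subsection{Verifying the bounds~\eqref{eq:holder} and~\eqref{eq:chi}}

An $\alpha$-H\"older ball on $[0,1]^d$ has sup-norm entropy
$O(t^{-d/\alpha})$. Let $\cF$ be an $a$-net inside the ball, with
$a=N^{-\alpha/(2\alpha+d)}$, so that $\log|\cF|\lesssim Na^2$. The
supremum defining $\cR_N(t)$ is a maximum over at most $|\cF|^2$ rescaled
differences, each bounded by $2$ and of norm at most $t$. Bernstein's
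inequality gives $\cR_N(t)\lesssim ta+a^2$, whence $r_N\lesssim a$. The
entropy bound also gives $\varepsilon_n\lesssim n^{-\alpha/(2\alpha+d)}$
and $q_N\lesssim N^{-\beta/(2\beta+d+d')}$. Least squares over a sup-norm
net of $\cG$ estimates $g_Q$ at the classical rate
$n^{-\beta/(2\beta+d+d')}$. Since $T$ is a contraction, this rate bounds
$\Mn$. Now~\eqref{eq:holder} follows from~\eqref{eq:b} and~\eqref{eq:c}.

For~\eqref{eq:chi}, use the estimator
$\check f(x)=\frac1n\sum_{i\in I}Y_i\,p(x,W_i)$. Its mean is
$\int g_Q(w)p(x,w)\,dP_W(w)=Tg_Q(x)$. Since
$\E[Y^2\mid Z]\le1+\sigma^2$, its variance integrated against $P_X$ is at
most $(1+\sigma^2)(1+\chi^2)/n$.

\subsection{Proof of Proposition~\ref{prop:sep}}

Both marginals are uniform and $p(x,w)=1+A(x)B(w)$. Thus $\chi^2=1$,
and~\eqref{eq:chi} gives $\Mn(1)\le2/\sqrt n$. The class $\cH$ lies in a
space of dimension $2D$, so $r_N\le16\sqrt{2D/N}\le C/\sqrt n$. When
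$D'=D$, we have $M_{[\,]}(t)\le\lceil2/t\rceil^{2D}$, and hence
$q_N\le C\sqrt{\log(2n)/n}$. Part (a) now follows from~\eqref{eq:c}.

For the lower bounds, draw $(A,B)$ uniformly at random. Let $\check f$ be
the estimator, which we may assume to be $[-1,1]$-valued. Since
$\|\check f-A\|_2\ge1-\ip{\check f}{A}$, it suffices to show that
$\E\ip{\check f}{A}\le1/2$. The data can be generated by drawing all
$X_i$ and all indices $k_i$ independently and uniformly, and then setting
$\zeta_i=B_{k_i}A(X_i)$ and $Y_i=A(X_i)$.

(b) Let $\mathcal S$ be the $\sigma$-field generated by the labeled data
and all of the $X_i$. Given $\mathcal S$, the signs $A_j$ and $B_k$ whose
indices are absent from the labeled data are uniform. Call $x=(j,\xi)$
\emph{good} if $j$ is absent from the labeled data and $x$ occurs in the
unlabeled data. For good $x$,
\[
\E[A(x)\check f(x)\mid\mathcal S,A,B]
=\frac1{2D}\sum_w\gtil(x,w)\big(A(x)+B(w)\big).
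\]
At most $2n$ values of $w$ have an index that occurs in the labeled data.
Hence $\E[A(x)\check f(x)\mid\mathcal S]\le n/D=1/8$. The expected
fraction of points that are not good is at most
$n/D+e^{-(N-n)/(2D)}\le1/8+e^{-2}$. Therefore
$\E\ip{\check f}{A}\le1/4+e^{-2}<1/2$.

(c) The indices $k_1,\dots,k_N$ are distinct except with probability
$N^2/(2D')\le1/8$. When they are distinct, the $\zeta_i$ are independent
uniform signs given $A$ and all $(X_i,k_i)$. Then each $A_j$ whose index
is absent from the labeled data is uniform given the whole dataset. Hence
$\E\ip{\check f}{A}\le1/8+n/D=1/4$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $\rbar:=\rho+q_N$ and $\cU:=\{u\in\cG:\|u\|_\infty\le s\}$. The set
$\cU$ is symmetric and convex. Every $(h,u)\in\Delta$ has $h\in\cH$ and
$u\in\cU$. By rescaling the test function in~\eqref{eq:plaus}, it also
satisfies
\begin{equation}\label{eq:weak}
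|\ip{u-h}{h'}_N|\le2\eta\max\{\|h'\|_N,\eta\}\qquad
\text{for all $h'\in\cH$.}
\end{equation}

\subsection{Main argument}

We use four lemmas. The first says that $\cC$ is a confidence set whose
size is controlled by the certificate.

\begin{lemma}[Confidence set]\label{lem:conf}
Each of the events ``$(f^\circ,g^*)$ is plausible'' and
``$\cE(g^*)\le e^\Lambda$'' has probability at least $1-e^{-\Lambda}$.
Moreover, $\|f-f'\|_N\le2\that$ for all $f,f'\in\cC$.
\end{lemma}

The second identifies the only obstruction to finding a certificate.

\begin{lemma}[Duality]\label{lem:dual}
Fix $Z_1,\dots,Z_N$. If no $t$-certificate exists, then there is a random
element $(H,U)$ of $\Delta_t$, taking finitely many values, such that
\begin{equation}\label{eq:sg}
\E\exp\big(n\ip{\varphi}{U}_N\big)\le
2e^{\Lambda}\exp\big(ns^2\|\varphi\|_N^2/2\big)
\qquad\text{for all $\varphi\in\R^N$.}
\end{equation}
\end{lemma}

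The third shows that such an obstruction makes the problem hard even when
$P$ is known.

\begin{lemma}[Iterated posterior means]\label{lem:iter}
Fix $Z_1,\dots,Z_N$, and suppose that $\|u\|_2^2\le2\|u\|_N^2+b^2$ for
all $u\in\cU$. Let $U$ take finitely many values in $\cU$ and
satisfy~\eqref{eq:sg}. Then for every $\sigma\in(0,s]$,
\[
\E\|TU\|_2^2\le C\Big\{b^2+\frac{s^2}{\sigma^2}(\Lambda+\log n)\,
\Mn(\sigma)^2\Big\}.
\]
\end{lemma}

The last collects uniform laws at sample size $N$.

\begin{lemma}[Uniform laws]\label{lem:unif}
With probability at least $1-6e^{-\Lambda}$, the following hold.
\begin{enumerate}
\item[(i)] For all $h,h'\in\cH$, we have
$|\ip{h}{h'}_N-\ip{h}{h'}|\le
\frac1{16}\max\{\|h\|_2^2,\|h'\|_2^2\}+C\rho^2$. The same holds with
$(\cH^\circ,\rho^\circ)$ in place of $(\cH,\rho)$.
\item[(ii)] $\widehat r_N\le C\rho$.
\item[(iii)] For all $u\in\cG$ and $h\in\cH$, we have
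$\|u\|_2\le\|u\|_N+C\rbar$ and
$|\ip{u}{h}_N-\ip{u}{h}|\le C\rbar\,(\|h\|_2+\rbar)$.
\end{enumerate}
\end{lemma}

We work on the events of Lemmas~\ref{lem:conf} and~\ref{lem:unif}, which
hold together with probability at least $1-8e^{-\Lambda}=1-\delta$. Then
$f^\circ\in\cC$ and $\eta\le C\rho$. Taking $h'=h$ in (i) gives
\begin{equation}\label{eq:equiv}
\|h\|_2\le1.1\|h\|_N+C\rho\quad\text{and}\quad
\|h\|_N\le1.1\|h\|_2+C\rho\qquad\text{for $h\in\cH$,}
\end{equation}
and likewise for $(\cH^\circ,\rho^\circ)$.

\paragraph{Proof of the bound~\eqref{eq:a}:} Since $f^\circ\in\cC$, the
last step of the algorithm gives
$\|\fhat-f^\circ\|_N\le2\|\fhat_0-f^\circ\|_N+\tau$. Both differences lie
in $\cH^\circ$. Apply~\eqref{eq:equiv} to each, and use
$\|f^\circ-f^*\|_2\le a$.

\paragraph{Reduction for the other two bounds:} Lemma~\ref{lem:conf}
and~\eqref{eq:equiv} give $\|\fhat-f^*\|_2\le C(\that+\rho)$. If
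$\that=\eta$, both bounds follow. Otherwise there is no certificate at
$t:=\that/2$, and Lemma~\ref{lem:dual} supplies a pair $(H,U)$. It
remains to bound $t$. From here on the data are fixed, and probabilities
refer to $(H,U)$.

\paragraph{Proof of the bound~\eqref{eq:b}:} Put $v:=t/2$. We may assume
that $v>16\varepsilon_n$ and that $v\ge C_1\rho$ for a large universal
$C_1$. The function $M$ is non-increasing because $\cH$ is star-shaped.
Therefore
\[
\log M(v)\le\log M(v/16)\le\frac{nv^2}{256s^2}.
\]
Let $\mathcal N$ be a maximal $(v/2)$-separated subset of
$\{h\in\cH:\|h\|_2\le v\}$. By~\eqref{eq:equiv}, every $h'\in\mathcal N$
has $\|h'\|_N\le2v$.

Take any $(h,u)\in\Delta_t$. By~\eqref{eq:equiv}, $\|h\|_2\ge v$. Hence
$\bar h:=vh/\|h\|_2$ lies in $\cH$, within distance $v/2$ of some
$h'\in\mathcal N$. Then $\ip{\bar h}{h'}\ge v^2/2$, and (i) gives
$\ip{\bar h}{h'}_N\ge v^2/3$. It follows that $\ip{h}{h'}_N\ge v^2/3$,
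and~\eqref{eq:weak} yields $\ip{u}{h'}_N\ge v^2/3-4\eta v\ge v^2/4$.

Thus the events $\{\ip{U}{h'}_N\ge v^2/4\}$, for $h'\in\mathcal N$, cover
the probability space. By Markov's inequality and~\eqref{eq:sg} with
$\varphi=h'/(16s^2)$, each has probability at most
$2e^\Lambda e^{-nv^2/(128s^2)}$. The union bound gives
$1\le2e^\Lambda e^{-nv^2/(256s^2)}$, and so $v\le Cs\sqrt{\Lambda/n}$.

\paragraph{Proof of the bound~\eqref{eq:c}:} We may assume that
$t\ge\rbar$. Take any $(h,u)\in\Delta_t$. Then $\|h\|_2\le C\|h\|_N$
by~\eqref{eq:equiv}. Since $h$ depends only on $x$, we have
$\ip{u}{h}=\ip{Tu}{h}$. So (iii) gives
\begin{equation}\label{eq:cross}
\ip{u}{h}_N\le C\|h\|_N\big(\|Tu\|_2+\rbar\big).
\end{equation}
On the other hand, \eqref{eq:weak} with $h'=h$ gives
$\|h\|_N^2\le\ip{u}{h}_N+C\rbar\,\|h\|_N$. Dividing by $\|h\|_N$, we find
that $t\le C(\|Tu\|_2+\rbar)$ throughout $\Delta_t$. In particular,
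\[
t^2\le C\big(\E\|TU\|_2^2+\rbar^{\,2}\big).
\]
By (iii), Lemma~\ref{lem:iter} applies with $b=C\rbar$, and~\eqref{eq:c}
follows. \qed

\subsection{Proof of Lemma~\ref{lem:conf}}

\paragraph{Plausibility:} Condition on $X_1,\dots,X_N$, which fixes
$\eta$. The variables $g^*(Z_i)\in[-1,1]$ are independent with means
$f^*(X_i)$. Let $V$ be the supremum of $|\ip{g^*-f^*}{h}_N|$ over
$h\in\cH$ with $\|h\|_N\le\eta$. Symmetrization and the contraction
principle give $\E V\le2\widehat\cR_N(\eta)\le\eta^2/8$. Moreover, $V$ is
a convex and $(\eta/\sqrt N)$-Lipschitz function of $(g^*(Z_i))_{i\le N}$.
Since $N\eta^2\ge25\Lambda$, Lemma~\ref{lem:aux}(c) shows that
\[
\mathbb P(V>\eta^2)\le\exp(-49N\eta^2/1024)\le e^{-\Lambda}.
\]
For the same $h$, we have
$|\ip{f^*-f^\circ}{h}_N|\le a\eta\le\eta^2$. Adding the two bounds
gives~\eqref{eq:plaus}, and $\|g^*-g_0\|_\infty\le s$ holds by (A3).

\paragraph{Validity of the test:} The function $\psi$ is odd and
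satisfies $e^{\psi(x)}\le1+x+x^2/2$. For $x<0$, this follows from
$(1+x+x^2/2)(1-x+x^2/2)=1+x^4/4$. Condition on $Z_1,\dots,Z_N$. This
fixes $\nu$ and leaves $I$ uniform. Put $u^*:=g^*-g_0$ and
\[
c_i:=1+\varphi_iu^*(Z_i)+s^2\varphi_i^2/2>0 .
\]
By (A3), the expectation of
$\exp\{\sum_{i\in I}\psi(\varphi_i(Y_i-g_0(Z_i)))\}$ given $I$ is at most
$\prod_{i\in I}c_i$. By Maclaurin's inequality, the average of this
product over all subsets $I$ of size $n$ is at most
\[
\Big(\frac1N\sum_{i=1}^Nc_i\Big)^n\le
\exp\big(n\ip{\varphi}{u^*}_N+ns^2\|\varphi\|_N^2/2\big).
\]
Hence $\E e^{S_\varphi(g^*)}\le e^{ns^2\|\varphi\|_N^2/2}$. Since
$S_{-\varphi}=-S_\varphi$, the same bound holds for
$\E\cosh S_\varphi(g^*)$. Thus $\E\,\cE(g^*)\le1$, and Markov's inequality
applies.

\paragraph{Diameter:} Let $(f,g)$ and $(f',g')$ be plausible, with
$\cE(g),\cE(g')\le e^\Lambda$, and let $(h,u)$ be their half-difference.
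Then $n\ip{\varphi}{u}_N=\frac12(S_\varphi(g')-S_\varphi(g))$. Since
$\cosh$ is even and convex,
\[
\int K(\varphi,u)\,d\nu(\varphi)\le\tfrac12\big(\cE(g)+\cE(g')\big)
\le e^\Lambda .
\]
By~\eqref{eq:cert}, the pair $(h,u)$ is not in $\Delta_{\that}$. So
$\|f-f'\|_N=2\|h\|_N<2\that$. \qed

\subsection{Proof of Lemma~\ref{lem:dual}}

The set $\Delta_t$ is non-empty, since otherwise every $\nu$ would be a
certificate. All $u\in\cU$ have $\|u\|_N\le s$, so $K(\varphi,u)\le1$
whenever $\|\varphi\|_N\ge2/s$. On the compact set
$\{\|\varphi\|_N\le2/s\}\times[-s,s]^N$, the function $K$ is uniformly
continuous. We can therefore choose finite sets
$\Gamma\subset\{\|\varphi\|_N\le2/s\}$ and $\Delta'\subset\Delta_t$ with
the following property. Each $\varphi$ in this ball has a representative
in $\Gamma$, each element of $\Delta_t$ has one in $\Delta'$, and
replacing either argument by its representative changes $K$ by at most
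$1/2$.

No probability measure $\nu$ on $\Gamma$ is a certificate. So for each
such $\nu$, some $(h,u)\in\Delta'$ has
$\int K(\varphi,u)\,d\nu\le e^\Lambda+1/2$. By the minimax theorem for
finite games, there is a probability measure $\mu$ on $\Delta'$ with
$\int K(\varphi,u)\,d\mu\le e^\Lambda+1/2$ for all $\varphi\in\Gamma$.
Consequently,
\[
\int K(\varphi,u)\,d\mu\le e^\Lambda+1\le2e^\Lambda\qquad
\text{for all $\varphi\in\R^N$.}
\]
Let $(H,U)$ be a draw from $\mu$ multiplied by an independent random sign.
It lies in $\Delta_t$ because $\Delta_t=-\Delta_t$. Finally,
$\E e^{n\ip{\varphi}{U}_N}=\int\cosh(n\ip{\varphi}{u}_N)\,d\mu$, which
gives~\eqref{eq:sg}. \qed

\subsection{Proof of Lemma~\ref{lem:iter}}

The law of $U$ need not itself be a hard prior. We instead construct a
short sequence of priors whose Bayes risks add up to nearly
$\E\|TU\|_2^2$. Write $\Mn=\Mn(\sigma)$ and $\kappa:=\sigma/(8s)$.

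\paragraph{An auxiliary experiment:} For $u\in\cU$, let $Q_u$ be the law
of $n$ fresh i.i.d. pairs $(Z',Y')$ with $Z'\sim P$,
$Y'\in\{\pm\sigma/2\}$ and $\E[Y'\mid Z']=\kappa u(Z')$. We have
$\kappa u\in\cG$ and $|\kappa u|\le\sigma/8$, so the law of each pair
belongs to $\mathcal Q_\sigma$. The sign of $Y'$ has conditional mean
$u(Z')/(4s)$. Bounding the Kullback--Leibler divergence by the
$\chi^2$-divergence gives
\begin{equation}\label{eq:kl}
\KL(Q_u\,\|\,Q_0)\le\frac{n\|u\|_2^2}{16s^2}.
\end{equation}

Set $U_0:=U$. Given $U_k$, draw a dataset $\mathcal D_k\sim Q_{U_k}$ and
define
\[
U_{k+1}:=\E[U_k\mid\mathcal D_k].
\]
Every $U_k$ lies in the convex hull of the values of $U$, which is a
finite-dimensional compact subset of $\cU$. By Jensen's inequality, every
$U_k$ satisfies~\eqref{eq:sg}.

\paragraph{Each step changes the target by at most the minimax risk:}
Under the prior $\kappa U_k$ on the regression function, the Bayes
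estimator of $\kappa TU_k$ is $\kappa TU_{k+1}$. Its Bayes risk is at
most $\Mn^2$. By orthogonality of conditional expectation,
\begin{equation}\label{eq:tele}
\E\|TU_k\|_2^2-\E\|TU_{k+1}\|_2^2=\E\|TU_k-TU_{k+1}\|_2^2
\le\kappa^{-2}\Mn^2 .
\end{equation}

\paragraph{Each step contracts the prior:} Let $\mu_k$ be the law of
$U_k$, and let $\pi$ be its conditional law given $\mathcal D_k$. The
mean of $\pi$ is $U_{k+1}$. The Donsker--Varadhan inequality
and~\eqref{eq:sg} give, simultaneously for all $\varphi$,
\[
n\ip{\varphi}{U_{k+1}}_N\le\KL(\pi\,\|\,\mu_k)+\log(2e^\Lambda)
+ns^2\|\varphi\|_N^2/2 .
\]
Choosing $\varphi=U_{k+1}/s^2$ yields
$\|U_{k+1}\|_N^2\le\frac{2s^2}{n}\{\KL(\pi\,\|\,\mu_k)+2\Lambda\}$. The
expectation of $\KL(\pi\,\|\,\mu_k)$ is the mutual information between
$U_k$ and $\mathcal D_k$, which is at most $\E\,\KL(Q_{U_k}\,\|\,Q_0)$.
By~\eqref{eq:kl},
\[
\E\|U_{k+1}\|_N^2\le\tfrac18\E\|U_k\|_2^2+\frac{4s^2\Lambda}{n}.
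\]
The assumed comparison of norms then gives
\[
\E\|U_{k+1}\|_2^2\le\tfrac14\E\|U_k\|_2^2+\frac{8s^2\Lambda}{n}+b^2 .
\]
Since $\|U_0\|_2\le s$, after $J:=\lceil\log n\rceil$ steps we have
\begin{equation}\label{eq:last}
\E\|U_J\|_2^2\le\frac{12s^2\Lambda}{n}+2b^2 .
\end{equation}

\paragraph{The last prior:} For $u\in\cU$, put
$v:=u/\max\{1,\sqrt n\|u\|_2/s\}\in\cU$. By~\eqref{eq:kl} and Pinsker's
inequality, the total variation distance between $Q_v$ and $Q_0$ is at
most $1/2$. Le Cam's two-point bound gives
$\Mn^2\ge\kappa^2\|Tv\|_2^2/16$. Hence
\begin{equation}\label{eq:two}
\|Tu\|_2^2\le16\kappa^{-2}\Mn^2\,\big(1+n\|u\|_2^2/s^2\big).
\end{equation}
If $b^2\le s^2\Lambda/n$, then~\eqref{eq:last} and~\eqref{eq:two} give
$\E\|TU_J\|_2^2\le C\Lambda\kappa^{-2}\Mn^2$. Otherwise,
$\E\|TU_J\|_2^2\le\E\|U_J\|_2^2\le14b^2$. In either case,
summing~\eqref{eq:tele} over $k<J$ gives
\[
\E\|TU\|_2^2\le(J+C\Lambda)\,\kappa^{-2}\Mn^2+14b^2,
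\]
which is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:unif}}

(i) For $j\ge0$, put $t_j:=2^j\rho$. Let $V_j$ be the supremum of
$|(P_N-P)(hh')|$ over $h,h'\in\cH$ with $\|h\|_2,\|h'\|_2\le t_j$. Write
$4hh'=(h+h')^2-(h-h')^2$. Symmetrization and the Ledoux--Talagrand
contraction inequality give $\E V_j\le C\cR_N(t_j)\le C\rho t_j$. Also,
$|hh'|\le4$ and $P(hh')^2\le4t_j^2$. Apply Lemma~\ref{lem:aux}(a) with
$x_j=\Lambda+j+1\le2^{j+1}\Lambda$. Outside an event of probability
$\sum_je^{-x_j}\le e^{-\Lambda}$, we obtain
\[
V_j\le C\,2^{3j/2}\rho^2\le t_j^2/64+C\rho^2\qquad\text{for all $j$.}
\]
Given $h,h'$, take the smallest $j$ with
$t_j\ge t:=\max\{\|h\|_2,\|h'\|_2\}$. Then $t_j\le\max\{2t,\rho\}$, which
proves the claim. The argument for $\cH^\circ$ is identical and costs a
further $e^{-\Lambda}$.

(ii) By Lemma~\ref{lem:aux}(b), with probability at least
$1-e^{-\Lambda}$,
\[
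\E_\epsilon\sup_{h\in\cH,\,\|h\|_2\le\rho}
\Big|\frac1N\sum_i\epsilon_ih(X_i)\Big|
\le2\cR_N(\rho)+C\tau^2\le C\rho^2 .
\]
For $t\ge\rho$, part (i) shows that $\|h\|_N\le t$ implies
$\|h\|_2\le Ct$. Rescaling $h$ then gives $\widehat\cR_N(t)\le Ct\rho$,
and hence $\widehat r_N\le C\rho$.

(iii) Since $\rbar>q_N$, we can cover $\cG$ by at most
$e^{N\rbar^2}$ brackets $[l_k,l_k+e_k]$ with $\|e_k\|_2\le\rbar$. After
truncation, their endpoints take values in $[-1,1]$. Apply
Lemma~\ref{lem:aux}(a) with $x=2N\rbar^2$ to each of the classes
$\{e_k^2\}$, $\{l_k^2\}$ and $\{l_kh:h\in\cH,\ \|h\|_2\le\rbar\}$. For the
third class, the expected supremum is at most
$2\cR_N(\rbar)\le\rbar^2/8$, by symmetrization and contraction. Since
$N\rbar^2\ge\Lambda$, a union bound shows that with probability at least
$1-3e^{-\Lambda}$, for all $k$,
\[
\|e_k\|_N\le C\rbar,\qquad \|l_k\|_2\le\|l_k\|_N+C\rbar,\qquad
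\sup_{h\in\cH,\,\|h\|_2\le\rbar}|(P_N-P)(l_kh)|\le C\rbar^2 .
\]
A function $u$ in the $k$th bracket has $|u-l_k|\le e_k$, so it is within
$C\rbar$ of $l_k$ in both norms. This proves the first claim. For the
second, rescaling gives $|(P_N-P)(l_kh)|\le C\rbar(\|h\|_2+\rbar)$ for all
$h\in\cH$. By Cauchy--Schwarz, replacing $l_k$ by $u$ adds at most
$C\rbar(\|h\|_N+\|h\|_2)$, and part (i) bounds $\|h\|_N$. \qed

\section{Proof of Theorem~\ref{thm:glm}}\label{app:glm}

Lemmas~\ref{lem:dual}--\ref{lem:unif} do not use the form
of~\eqref{eq:plaus}. Neither do the test and diameter claims in
Lemma~\ref{lem:conf}. Two steps need to be replaced.

\paragraph{Plausibility of $(f^\circ,g^*)$:} Put
$\rho':=(1+L/\gamma)\rho$ and $t_j:=2^j\rho'$. Let $V_j$ be the supremum
of $|(P_N-P)(\cL_{f,g^*}-\cL_{f^\circ,g^*})|$ over $f\in\cF$ with
$\|f-f^\circ\|_2\le t_j$. These functions are bounded by $2L$ and have
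second moment at most $L^2t_j^2$. Contraction gives
$\E V_j\le CL\rho t_j$. As in the proof of Lemma~\ref{lem:unif}(i), with
probability at least $1-e^{-\Lambda}$, for all $j$,
\[
V_j\le CL\,2^{3j/2}\rho\rho'\le C\gamma\,2^{3j/2}\rho'^2
\le\gamma t_j^2/16+C\gamma\rho'^2 .
\]
So the deviation at any $f$ is at most
$\frac\gamma4\|f-f^\circ\|_2^2+C\gamma\rho'^2$. Together
with~\eqref{eq:growth} and Lemma~\ref{lem:unif}(i), this
gives~\eqref{eq:plaus2} for $(f^\circ,g^*)$ once $C_0$ is large enough.
Hence $f^\circ\in\cC$ and the uniform laws hold, with probability at
least $1-\delta$. The first claim follows exactly as~\eqref{eq:a} did.

\paragraph{Bounding $\that$:} As before,
$\|\fhat-f^\circ\|_2\le C(\that+\rho)$. We may assume that
$t:=\that/2\ge\eta+\rbar$, so that no $t$-certificate exists. Let
$(h,u)\in\Delta_t$ arise from plausible pairs $(f,g)$ and $(f',g')$.
Apply~\eqref{eq:plaus2} to each pair, with the other predictor as the
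competitor, and add. The terms involving $\Phi$ cancel, leaving
\[
\gamma\|h\|_N^2\le4\ip{u}{h}_N+2\gamma\eta^2 .
\]
By~\eqref{eq:cross}, we conclude that
$t\le2\eta+C\gamma^{-1}(\|Tu\|_2+\rbar)$ throughout $\Delta_t$. Now apply
Lemmas~\ref{lem:dual} and~\ref{lem:iter}, and use
$(1+1/\gamma)\rho\le\eta$. \qed

\section{Auxiliary concentration results}

We have used the following standard inequalities. Part (a) is a
consequence of Talagrand's inequality in the form of~\cite{Bou02}, part
(b) follows from~\cite[Lemma~A.4]{BBM05}, and part (c)
is~\cite[Theorem~3.4]{Wai19}.

\begin{lemma}\label{lem:aux}
Let $\mathcal A$ be a class of functions with $|f|\le b$ and
$Pf^2\le v^2$ for all $f\in\mathcal A$, and let $x>0$.
\begin{enumerate}
\item[(a)] The supremum $V:=\sup_{f\in\mathcal A}|(P_N-P)f|$ satisfies
$V\le2\E V+C(v\sqrt{x/N}+bx/N)$ with probability at least $1-e^{-x}$.
\item[(b)] The conditional average
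$R:=\E_\epsilon\sup_{f\in\mathcal A}|\frac1N\sum_i\epsilon_if(Z_i)|$
satisfies $R\le2\E R+Cbx/N$ with probability at least $1-e^{-x}$.
\item[(c)] Let $\xi$ have independent coordinates in $[-1,1]$, and let
$F$ be convex and $L$-Lipschitz in the Euclidean norm. Then
$\mathbb P(F(\xi)\ge\E F(\xi)+x)\le\exp(-x^2/(16L^2))$.
\end{enumerate}
\end{lemma}

\end{document}
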